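\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathsf{T}}

\title[Boundary-driven exclusion on the Sierpinski gasket]{A short proof of the density limit theorems for boundary-driven exclusion on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Gon\c{c}alves showed that the density of the exclusion process on the Sierpinski gasket, with reservoirs at the three corners, follows the heat equation with a Dirichlet, Robin or Neumann condition according to the speed of the reservoirs, and that its equilibrium fluctuations are Ornstein--Uhlenbeck. We give short proofs of both theorems, for all speeds. Adding a small explicit harmonic function to the test function cancels the boundary occupation variables, and reduces the hydrodynamic limit to a scalar Gronwall inequality. The Gaussian limit is then deduced from the hydrodynamic limit and the central limit theorem for independent variables. No replacement lemma or entropy estimate is used.
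\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a conservative particle system is coupled to reservoirs, the speed of the coupling selects the boundary condition of its macroscopic equation. The usual obstacle to proving this is that the evolution of the empirical density involves the occupation variables at individual boundary sites, which the empirical density does not control. They are traditionally removed by replacement lemmas, which are harder to prove on a space without translation invariance.

This article concerns the model of Chen and Gon\c{c}alves \cite{CG21}. Particles perform symmetric exclusion at speed $5^N$ on the level-$N$ graph of the Sierpinski gasket, and enter and leave through the three corners at speed $(5/b)^N$, where $b>0$. We reprove the two main theorems of \cite{CG21}. About the gasket we use only the basic textbook calculus recalled in \S\ref{sec:calculus}.

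\subsection{Results at a glance}

\subsubsection{Law of large numbers (Theorem \ref{thm:hydro})}
The empirical density converges to the solution of $\partial_t\rho=\frac23\Delta\rho$, with a Dirichlet condition if $b<5/3$, a Robin condition if $b=5/3$, and a Neumann condition if $b>5/3$. The proof in \cite{CG21} follows the entropy method \cite{GPV88}. It comprises boundary replacement lemmas, for which the moving particle lemma \cite{Che17} is needed, tightness, an energy estimate, the identification of limit points, and a uniqueness theorem.

Our proof rests on one computation, Lemma \ref{lem:corrector}. Take a test function that satisfies the homogeneous limiting boundary condition and, if $b<5/3$, add to it a harmonic function of size $(3b/5)^N$. Then the boundary occupation variables drop out of the drift, up to an error that is small uniformly over configurations. Each Fourier coefficient of the empirical density therefore solves a scalar linear equation with a vanishing error. None of the steps listed above is needed, apart from uniqueness, which follows from the same scalar equation.

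\subsubsection{Central limit theorem (Theorem \ref{thm:OU})}
In equilibrium, the density fluctuation field converges to an Ornstein--Uhlenbeck process. In \cite{CG21} this takes three more replacement lemmas, a rate of convergence for normal derivatives, Mitoma's criterion, and a passage to the limit in a martingale problem.

We derive the Gaussian limit from Theorem \ref{thm:hydro}. Given the clocks of the stirring construction, the field is a weighted sum of independent Bernoulli variables. Its conditional covariances are conditional expectations of the empirical density of an exclusion process with empty reservoirs, so Theorem \ref{thm:hydro} gives their limits. Tightness comes from one moment bound.

\subsubsection{Related work}
It is well known that the linear structure of symmetric exclusion can stand in for the entropy method. One route is duality, due to Nagy \cite{Nag02} and developed by Faggionato \cite{Fag10}. Another is the correction of test functions, due to Jara and Landim \cite{JL06}, which Jara \cite{Jar11} applied to the gasket without reservoirs.

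The work closest to our proof of Theorem \ref{thm:hydro} is that of Franceschini, Gon\c{c}alves and Sau \cite{FGS22} on the one-dimensional inclusion process. They avoid boundary replacement lemmas by correcting the test functions and centering at the explicitly known discrete stationary profile. Dello Schiavo, Portinale and Sau \cite{DPS24} treat Lipschitz domains by duality, after proving convergence of the random walks and of the discrete harmonic profiles. The idea of using a corrector is thus borrowed. Our corrector is given by a one-line formula, and we need no information on discrete semigroups, resolvents or stationary profiles. On the gasket with reservoirs, the recent extension of \cite{CG21} to Glauber--Kawasaki dynamics by van Meurs and Tsunoda \cite{vMT26} keeps the strategy of \cite{CG21}.

For Theorem \ref{thm:OU} we use the classical stirring construction \cite{Lig85}. Averaging over the Bernoulli variables with the stirring held fixed is a familiar device; see \cite{BG26} for a recent instance. Tightness uses the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}, in Sobolev spaces built from eigenfunctions as in \cite[Chapter 11]{KL99} and \cite{FGS22}.

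\subsection*{Organization of the paper}
The model is defined in \S\ref{sec:model}, and the two theorems are stated in \S\ref{sec:hydrostate} and \S\ref{sec:OUstate}. The corrector is constructed in \S\ref{sec:corrector}. Theorem \ref{thm:hydro} is proved in \S\ref{sec:hydro} and \S\ref{sec:pde}, and Theorem \ref{thm:OU} in \S\ref{sec:OU}. In \S\ref{sec:gen} we apply the argument to stationary states. Appendix \ref{app} recalls the proof of the Gauss--Green formula.

\section{Model}\label{sec:model}

\subsection{The gasket}
Let $V_0$ be the set of vertices of an equilateral triangle. The Sierpinski gasket $K$ is the attractor of the three maps $x\mapsto(x+a)/2$, $a\in V_0$. An $N$-cell is the image of $K$ under a composition of $N$ of these maps. The graph $(V_N,E_N)$ has the corners of the $N$-cells as vertices, and $x\sim y$ when $x,y$ are distinct corners of one $N$-cell. Thus $|V_N|=\frac32(3^N+1)$.

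The uniform probability measures $m_N$ on $V_N$ converge weakly to the self-similar measure $m$, which gives mass $3^{-N}$ to every $N$-cell. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2=L^2(K,m)$. Sums over $a$ always run over $V_0$.

\subsection{The exclusion process}
Fix $T>0$, $b>0$, and rates $\lambda_\pm(a)\geq0$ with $\lambda_\Sigma(a):=\lambda_+(a)+\lambda_-(a)>0$ for $a\in V_0$. The process $\eta^N_t$ on $\Omega_N=\{0,1\}^{V_N}$, $N\geq1$, has generator
\begin{equation}\label{eq:gen}
\begin{aligned}
L_Nf(\eta)={}&5^N\sum_{xy\in E_N}[f(\eta^{xy})-f(\eta)]\\
&+\frac{5^N}{b^N}\sum_a\big[\lambda_-(a)\eta(a)+\lambda_+(a)(1-\eta(a))\big][f(\eta^a)-f(\eta)].
\end{aligned}
\end{equation}
Here $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged, and $\eta^a$ is $\eta$ with the value at $a$ flipped. In \cite{CG21} both rates are positive; we will also use the case $\lambda_+=0$. Put
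\[
\bar\rho(a)=\frac{\lambda_+(a)}{\lambda_\Sigma(a)},\qquad \beta_N=\Big(\frac{5}{3b}\Big)^N .
\]

\section{Hydrodynamic limit: Statement of results}\label{sec:hydrostate}

\subsection{Energy, Laplacian, and eigenfunctions}\label{sec:calculus}
For functions $f,v$ defined on $V_N$, set
\[
\mathcal E_N(f,v)=\Big(\frac53\Big)^N\sum_{xy\in E_N}(f(x)-f(y))(v(x)-v(y)),\qquad \mathcal E_N(f)=\mathcal E_N(f,f).
\]
Let $\Delta_Nf(x)=5^N\sum_{y\sim x}(f(y)-f(x))$ and $\partial_N^\perp f(a)=(5/3)^N\sum_{y\sim a}(f(a)-f(y))$. Summation by parts gives
\begin{equation}\label{eq:sbp}
\mathcal E_N(f,v)=-3^{-N}\sum_{x\in V_N\setminus V_0}v(x)\Delta_Nf(x)+\sum_a v(a)\,\partial^\perp_Nf(a).
\end{equation}
For $f\in C(K)$ the sequence $\mathcal E_N(f)$ is nondecreasing, with limit $\mathcal E(f)$. Let $\mathcal F=\{f\in C(K):\mathcal E(f)<\infty\}$ and $\mathcal F_0=\{f\in\mathcal F:f|_{V_0}=0\}$. A function $F\in\mathcal F$ belongs to $\dom\Delta$ if there is $\Delta F\in C(K)$ with $\mathcal E(F,v)=-\langle\Delta F,v\rangle$ for all $v\in\mathcal F_0$, and it is harmonic if $\Delta F=0$. We norm $\dom\Delta$ by $\|F\|_\infty+\|\Delta F\|_\infty$.

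The following facts are in \cite[Chapters 1 and 2]{Str06} and \cite[Chapter 3]{Kig01}.
\begin{enumerate}
\item[(K1)] With the inner product $\mathcal E+\langle\cdot,\cdot\rangle$, the space $\mathcal F$ is a Hilbert space compactly embedded in $C(K)$. The subspace $\mathcal F_0$ is dense in $L^2$. Only constants have zero energy.
\item[(K2)] Every function on $V_0$ has a unique harmonic extension to $K$.
\item[(K3)] If $F\in\dom\Delta$, then $\max_{V_N\setminus V_0}|\frac32\Delta_NF-\Delta F|\to0$, the limits $\partial^\perp F(a)=\lim_N\partial_N^\perp F(a)$ exist, and
\begin{equation}\label{eq:GG}
\mathcal E(F,v)=-\langle\Delta F,v\rangle+\sum_a v(a)\,\partial^\perp F(a),\qquad v\in\mathcal F.
\end{equation}
\end{enumerate}
The short proof of (K3) is reproduced in Appendix \ref{app}.

The three regimes are encoded in a space $\mathcal F_b$, a function $r$ on $V_0$, and a subspace $\dom\Delta_b\subset\dom\Delta$:
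\[
\begin{array}{l|c|c|l}
 & \mathcal F_b & r & \text{condition on $V_0$ defining }\dom\Delta_b\\ \hline
b<5/3\ \text{(Dirichlet)} & \mathcal F_0 & 0 & F=0\\
b=5/3\ \text{(Robin)} & \mathcal F & \lambda_\Sigma & \partial^\perp F=-\lambda_\Sigma F\\
b>5/3\ \text{(Neumann)} & \mathcal F & 0 & \partial^\perp F=0
\end{array}
\]
Let $\mathscr E_b(F,v)=\mathcal E(F,v)+\sum_a r(a)F(a)v(a)$. For $F\in\mathcal F_b$ and $f\in C(K)$,
\begin{equation}\label{eq:equiv}
\mathscr E_b(F,v)=\langle f,v\rangle\ \text{ for all }v\in\mathcal F_b
\quad\Longleftrightarrow\quad F\in\dom\Delta_b\ \text{ and }-\Delta F=f .
\end{equation}
Indeed, the implication to the left is \eqref{eq:GG}. For the converse, $v\in\mathcal F_0$ gives $-\Delta F=f$, and if $b\geq5/3$ the boundary condition follows from \eqref{eq:GG} because $v|_{V_0}$ is arbitrary.

By (K1), the form $\mathscr E_b$ is closed on $\mathcal F_b$, which is dense and compactly embedded in $L^2$. The spectral theorem gives an orthonormal basis $\{\varphi_n\}\subset\mathcal F_b$ of $L^2$ and numbers $0\leq\kappa_n\uparrow\infty$ with $\mathscr E_b(\varphi_n,v)=\kappa_n\langle\varphi_n,v\rangle$ for $v\in\mathcal F_b$. Since $\varphi_n$ is continuous, \eqref{eq:equiv} shows that
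\[
\varphi_n\in\dom\Delta_b,\qquad -\Delta\varphi_n=\kappa_n\varphi_n .
\]
For $f\in L^2$ and $t,p\geq0$ define
\[
\T_tf=\sum_ne^{-\frac23\kappa_nt}\langle f,\varphi_n\rangle\varphi_n,\qquad
\|f\|_{H_p}^2=\sum_n(1+\kappa_n)^p\langle f,\varphi_n\rangle^2,
\]
and let $H_p$ be the space on which this norm is finite. These objects depend on the reservoirs only through $b$ and $\lambda_\Sigma$. We have
\begin{equation}\label{eq:scale}
H_1=\mathcal F_b,\qquad \|f\|_\infty\leq C\|f\|_{H_1},\qquad H_3\subset\dom\Delta_b .
\end{equation}
The first statement is part of the spectral theorem and the second follows from (K1). The third is \eqref{eq:equiv} with $f=\sum_n\kappa_n\langle F,\varphi_n\rangle\varphi_n\in H_1$. Also by \eqref{eq:equiv}, $-\Delta$ acts on $\dom\Delta_b$ by multiplying the $n$th coefficient by $\kappa_n$.

\subsection{Weak solutions of the heat equation}
The hydrodynamic equation is $\partial_t\rho=\frac23\Delta\rho$, with the condition on $V_0$
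\begin{equation}\label{eq:bc}
\rho=\bar\rho\quad\text{if }b<5/3,\qquad\qquad \partial^\perp\rho=-r(\rho-\bar\rho)\quad\text{if }b\geq5/3 .
\end{equation}
We use the notion of solution of \cite{CG21}. Its boundary term is
\[
B(u,F)=\begin{cases}\sum_a\bar\rho(a)\,\partial^\perp F(a),& b<5/3,\\[2pt]
\sum_a\big[u(a)\,\partial^\perp F(a)+r(a)(u(a)-\bar\rho(a))F(a)\big],& b\geq5/3.\end{cases}
\]

\begin{definition}\label{def:weak}
Let $\varrho:K\to[0,1]$ be measurable. A map $\rho:[0,T]\to L^2$ is a \emph{weak solution} started from $\varrho$ if:
\begin{enumerate}
\item $\rho\in L^2(0,T;\mathcal F)$ and, when $b<5/3$, $\rho_t|_{V_0}=\bar\rho$ for almost every $t$;
\item for all $t\in[0,T]$ and all $F\in C([0,T],\dom\Delta)\cap C^1((0,T),\dom\Delta)$, required to vanish on $V_0$ when $b<5/3$,
\begin{equation}\label{eq:weak}
\langle\rho_t,F_t\rangle-\langle\varrho,F_0\rangle=\int_0^t\Big[\big\langle\rho_s,(\tfrac23\Delta+\partial_s)F_s\big\rangle-\tfrac23B(\rho_s,F_s)\Big]ds .
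\end{equation}
\end{enumerate}
(The integral is read as an improper one if $\partial_sF$ is not integrable at an endpoint.)
\end{definition}

If $F\in\dom\Delta_b$, then in all three regimes $B(u,F)$ does not depend on $u$ and equals
\[
J(F):=\sum_a\bar\rho(a)\,\partial^\perp F(a).
\]
Taking $F=\varphi_n$ in \eqref{eq:weak}, we see that every weak solution satisfies
\begin{equation}\label{eq:mode}
\langle\rho_t,\varphi_n\rangle=\langle\varrho,\varphi_n\rangle-\frac23\int_0^t\big[\kappa_n\langle\rho_s,\varphi_n\rangle+J(\varphi_n)\big]ds .
\end{equation}

\begin{lemma}\label{lem:pde}
There is exactly one weak solution, namely $\rho_t=h+\T_t(\varrho-h)$. Here $h$ is the unique harmonic function satisfying \eqref{eq:bc} if $b\leq5/3$, and $h=0$ if $b>5/3$. In particular $\rho_t=\T_t\varrho$ when $\lambda_+\equiv0$.
\end{lemma}

The proof is in \S\ref{sec:pde}.

\subsection{The law of large numbers}
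Let $\pi^N(F)=|V_N|^{-1}\sum_{x\in V_N}\eta(x)F(x)$, regarded as a function of $\eta$, and let $\pi_t^N(F)$ be its value at $\eta^N_t$. Probability measures $\mu_N$ on $\Omega_N$ are \emph{associated with} $\varrho$ if $\pi^N(F)\to\langle\varrho,F\rangle$ in $\mu_N$-probability for every $F\in C(K)$.

\begin{theorem}[Hydrodynamic limit]\label{thm:hydro}
Let $b>0$, let $\varrho:K\to[0,1]$ be measurable, and let the initial laws $\mu_N$ be associated with $\varrho$. If $\rho$ is the unique weak solution started from $\varrho$, then for every $F\in C(K)$,
\[
\lim_{N\to\infty}\E_{\mu_N}\Big[\sup_{t\leq T}\big|\pi_t^N(F)-\langle\rho_t,F\rangle\big|\Big]=0 .
\]
\end{theorem}

This contains \cite[Theorem 1]{CG21}, which asserts convergence in probability for each $t$.

\section{Equilibrium fluctuations: Statement of results}\label{sec:OUstate}

\subsection{The fluctuation field and its test functions}
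Here and in \S\ref{sec:OU}, the rates $\lambda_\pm(a)=\lambda_\pm>0$ do not depend on $a$. We write $\rho$ for the constant $\lambda_+/\lambda_\Sigma$ and put $\chi=\rho(1-\rho)$. The product Bernoulli measure of density $\rho$ satisfies detailed balance for \eqref{eq:gen}, and we start the process from it. The density fluctuation field is
\[
\Y^N_t(F)=|V_N|^{-1/2}\sum_{x\in V_N}(\eta^N_t(x)-\rho)F(x).
\]

The test functions of \cite{CG21} form the space
\[
\mathcal S_b=\{F:\Delta^jF\in\dom\Delta_b\text{ for all }j\geq0\},
\]
with the seminorms $\|\Delta^jF\|_\infty$. By \eqref{eq:scale} and induction, $\bigcap_pH_p\subset\mathcal S_b$ and $\|\Delta^jF\|_\infty\leq C\|F\|_{H_{2j+1}}$. Conversely, $\|F\|_{H_{2j}}=\|(1-\Delta)^jF\|_2$ for $F\in\mathcal S_b$. So $\mathcal S_b=\bigcap_pH_p$, with the same topology. In particular $\T_t$ preserves $\mathcal S_b$, and eigenfunction expansions converge in $\mathcal S_b$.

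Let $H_{-p}$ be the dual of $H_p$, with norm $\|y\|^2_{H_{-p}}=\sum_n(1+\kappa_n)^{-p}y(\varphi_n)^2$. It embeds continuously in the dual $\mathcal S_b'$, for the weak or the strong topology. By \eqref{eq:scale}, $\Y^N_t\in H_{-1}$.

\subsection{The Ornstein--Uhlenbeck limit}

\begin{definition}\label{def:OU}
Let $\Y$ be a random element of $C([0,T],\mathcal S_b')$, with natural filtration $(\mathscr F_t)$. It \emph{solves the Ornstein--Uhlenbeck equation} with parameter $b$ if the following hold for all $F\in\mathcal S_b$.
\begin{enumerate}
\item[(OU1)] Both $\M_t(F)=\Y_t(F)-\Y_0(F)-\int_0^t\Y_s(\frac23\Delta F)\,ds$ and $\M_t(F)^2-\frac43\chi t\,\mathscr E_b(F)$ are martingales.
\item[(OU2)] $\Y_0$ is centered Gaussian with covariance $\chi\langle\cdot,\cdot\rangle$. For $s<t$, the law of $\Y_t(F)$ given $\mathscr F_s$ is Gaussian with mean $\Y_s(\T_{t-s}F)$ and variance $\frac43\chi\int_0^{t-s}\mathscr E_b(\T_uF)\,du$.
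\end{enumerate}
\end{definition}

\begin{theorem}[Equilibrium fluctuations]\label{thm:OU}
For every $b>0$, the Ornstein--Uhlenbeck equation has a solution $\Y$, unique in law. The fields $\Y^N$ converge in law to $\Y$ in $D([0,T],H_{-2})$, and hence in $D([0,T],\mathcal S_b')$.
\end{theorem}

The statement in $\mathcal S_b'$ is \cite[Theorem 2]{CG21}.

\section{The boundary corrector}\label{sec:corrector}

In this section and the next, $o(1)$ and $O(1)$ refer to $N\to\infty$ and are uniform in the configuration and in $t\leq T$.

\subsection{Drift and quadratic variation}
An exchange across the edge $xy$ changes $\pi^N(f)$ by $-|V_N|^{-1}(\eta(x)-\eta(y))(f(x)-f(y))$, and a flip at $a$ changes it by $|V_N|^{-1}(1-2\eta(a))f(a)$. Summing these jumps against their rates gives
\begin{equation}\label{eq:drift}
L_N\pi^N(f)=-\frac{3^N}{|V_N|}\Big[\mathcal E_N(f,\eta)+\sum_a\beta_N\lambda_\Sigma(a)f(a)\,(\eta(a)-\bar\rho(a))\Big].
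\end{equation}
Let $M^N_t(f)=\pi^N_t(f)-\pi^N_0(f)-\int_0^tL_N\pi^N(f)(\eta^N_s)\,ds$ be the Dynkin martingale. Its predictable quadratic variation is the time integral of the squared jumps summed against their rates. Since $3^N\leq|V_N|$,
\begin{equation}\label{eq:qv}
\langle M^N(f)\rangle_t\leq\frac{t\,Q_N(f)}{|V_N|},\qquad\text{where }\ Q_N(f):=\mathcal E_N(f)+\sum_a\beta_N\lambda_\Sigma(a)f(a)^2 .
\end{equation}

\subsection{Cancellation of the boundary variables}

\begin{lemma}[Boundary corrector]\label{lem:corrector}
Let $F\in\dom\Delta_b$, and let $g$ be the harmonic function with $g(a)=\partial^\perp F(a)/\lambda_\Sigma(a)$ on $V_0$. Put
\[
F_N=F-\beta_N^{-1}g\quad\text{if }b<5/3,\qquad\qquad F_N=F\quad\text{if }b\geq5/3 .
\]
Then $\|F_N-F\|_\infty\to0$, $Q_N(F_N)=O(1)$, and
\begin{equation}\label{eq:closed}
L_N\pi^N(F_N)=\tfrac23\big[\pi^N(\Delta F)-J(F)\big]+o(1).
\end{equation}
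\end{lemma}

\begin{proof}
The first claim holds because $\beta_N\to\infty$ when $b<5/3$. In every regime,
\begin{equation}\label{eq:match}
\beta_N\lambda_\Sigma(a)F_N(a)=-\partial^\perp F(a)+o(1),\qquad a\in V_0.
\end{equation}
For $b<5/3$ this follows from $F(a)=0$ and the choice of $g$. For $b=5/3$ it is the Robin condition, as $\beta_N=1$. For $b>5/3$ we have $\beta_N\to0$ and $\partial^\perp F(a)=0$. The second claim follows from \eqref{eq:match} and $\mathcal E_N(F_N)\leq\mathcal E(F_N)=O(1)$.

Since $0\leq\eta\leq1$ and $3^N/|V_N|\to\frac23$, formula \eqref{eq:sbp} and (K3) give
\begin{equation}\label{eq:bulk}
\mathcal E_N(F,\eta)=-\pi^N(\Delta F)+\sum_a\eta(a)\,\partial^\perp F(a)+o(1).
\end{equation}
The same formula for $g$ shows that $\mathcal E_N(g,\eta)=O(1)$, so $\mathcal E_N(F_N,\eta)=\mathcal E_N(F,\eta)+o(1)$. By \eqref{eq:match} and \eqref{eq:bulk}, the bracket in \eqref{eq:drift} for $f=F_N$ equals
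\[
-\pi^N(\Delta F)+\sum_a\eta(a)\,\partial^\perp F(a)-\sum_a(\eta(a)-\bar\rho(a))\,\partial^\perp F(a)+o(1).
\]
The terms in $\eta(a)$ cancel, which leaves \eqref{eq:closed}.
\end{proof}

\section{Hydrodynamic limit of the empirical density}\label{sec:hydro}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
Let $D_t(F)=\pi^N_t(F)-\langle\rho_t,F\rangle$. First take $F=\varphi_n$. Insert \eqref{eq:closed} in the definition of $M^N(F_N)$, use $\pi^N(F_N)=\pi^N(F)+o(1)$, and subtract \eqref{eq:mode}. The result is
\begin{equation}\label{eq:D}
D_t(F)=D_0(F)-\tfrac23\kappa_n\int_0^tD_s(F)\,ds+M^N_t(F_N)+o(1).
\end{equation}
By Gronwall's inequality,
\[
\sup_{t\leq T}|D_t(F)|\leq e^{\kappa_nT}\Big(|D_0(F)|+\sup_{t\leq T}|M^N_t(F_N)|+o(1)\Big).
\]
The variable $D_0(F)$ is bounded and tends to $0$ in probability. By Doob's inequality and \eqref{eq:qv},
\[
\E_{\mu_N}\Big[\sup_{t\leq T}M^N_t(F_N)^2\Big]\leq\frac{4T\,Q_N(F_N)}{|V_N|}\longrightarrow0 .
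\]
So the theorem holds for each $\varphi_n$, and hence for every finite linear combination $G$ of the $\varphi_n$.

Now let $F\in C(K)$. For such a $G$, the bound $0\leq\eta\leq1$ gives
\[
\sup_{t\leq T}|D_t(F)-D_t(G)|\leq\int_K|F-G|\,dm_N+\|F-G\|_2\,\sup_{t\leq T}\|\rho_t\|_2 .
\]
The last supremum is finite by Lemma \ref{lem:pde}. As $F-G$ is continuous, the integral tends to $\int_K|F-G|\,dm\leq\|F-G\|_2$. Since $\{\varphi_n\}$ is a basis of $L^2$, we can make $\|F-G\|_2$ arbitrarily small.
\end{proof}

\section{Existence and uniqueness for the heat equation}\label{sec:pde}

\begin{proof}[Proof of Lemma \ref{lem:pde}]
\emph{Uniqueness.} The scalar linear equation \eqref{eq:mode} determines $\langle\rho_t,\varphi_n\rangle$ for all $n$ and $t$, and so determines $\rho_t$.

\emph{The function $h$.} For $b<5/3$ it is given by (K2). For $b=5/3$, consider the linear map $h\mapsto(\partial^\perp h+rh)|_{V_0}$ from the three-dimensional space of harmonic functions to $\mathbb R^{V_0}$. By \eqref{eq:GG}, an element of its kernel satisfies $\mathcal E(h)+\sum_ar(a)h(a)^2=0$, and so vanishes. Hence exactly one $h$ is mapped to $r\bar\rho$. For $b>5/3$, the function $h=0$ satisfies \eqref{eq:bc}.

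\emph{Existence.} Let $u_t=\T_t(\varrho-h)$ and $\rho_t=h+u_t$. The series defining $\T_t$ shows that $u$ is continuous from $[0,T]$ to $L^2$, that it is $C^1$ from $(0,T]$ to $H_3\subset\dom\Delta_b$ with $\partial_tu=\frac23\Delta u$, and that
\[
\int_0^T\mathscr E_b(u_t)\,dt=\sum_n\langle u_0,\varphi_n\rangle^2\int_0^T\kappa_ne^{-\frac43\kappa_nt}dt\leq\frac34\|u_0\|_2^2 .
\]
Thus $\rho\in L^2(0,T;\mathcal F)$, and for $s>0$ the function $\rho_s\in\dom\Delta$ satisfies \eqref{eq:bc} and $\partial_s\rho_s=\frac23\Delta\rho_s$. Let $F$ be as in Definition \ref{def:weak}. Two applications of \eqref{eq:GG}, followed by \eqref{eq:bc}, give
\begin{equation}\label{eq:green}
\langle\rho_s,\Delta F_s\rangle-\langle\Delta\rho_s,F_s\rangle=\sum_a\big(\rho_s\,\partial^\perp F_s-F_s\,\partial^\perp\rho_s\big)(a)=B(\rho_s,F_s).
\end{equation}
So on $(0,T)$ the integrand in \eqref{eq:weak} is the derivative of $s\mapsto\langle\rho_s,F_s\rangle$. This function is $C^1$ on $(0,T)$ and continuous on $[0,T]$, and \eqref{eq:weak} follows.
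\end{proof}

The proof of Theorem \ref{thm:hydro} is now complete.

\section{Ornstein--Uhlenbeck limit of the equilibrium fluctuations}\label{sec:OU}

We work in the setting of \S\ref{sec:OUstate}.

\subsection{Finite-dimensional distributions}

\begin{proposition}\label{prop:fdd}
The finite-dimensional distributions of $\{\Y^N_t(F):t\in[0,T],\,F\in C(K)\}$ converge to those of the centered Gaussian family with covariance
\begin{equation}\label{eq:cov}
\E[\Y_s(F)\Y_t(G)]=\chi\langle\T_{|t-s|}F,G\rangle .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The stirring construction.} Put one token on each vertex. Attach independent Poisson clocks of rate $5^N$ to the edges and of rate $(5/b)^N\lambda_\Sigma$ to the points of $V_0$. When an edge rings, exchange the tokens at its ends. When $a\in V_0$ rings, discard the token at $a$ and put a new one there. Let $X^\ell_t$ be the position of token $\ell$ at time $t$, with the convention $F(X^\ell_t)=0$ if the token is absent at that time.

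Mark the tokens with values $\xi_\ell\in\{0,1\}$, independently of each other and of the clocks, so that every new token gets a mark of mean $q$. Then the configuration of marks has generator \eqref{eq:gen} with the rates $q\lambda_\Sigma$ and $(1-q)\lambda_\Sigma$ in place of $\lambda_+$ and $\lambda_-$. We use two markings.

\emph{First marking: the covariances.} We claim that for $s\leq t$ and $F,G\in C(K)$,
\begin{equation}\label{eq:overlap}
R^N_{s,t}(F,G):=\frac1{|V_N|}\sum_\ell F(X^\ell_s)\,G(X^\ell_t)\longrightarrow\langle\T_{t-s}F,G\rangle\quad\text{in }L^1 .
\end{equation}
The left side depends only on the clocks during $(s,t]$, so we may assume $s=0$. By linearity we may assume $0\leq F\leq1$. Give the token that starts at $x$ a mark of mean $F(x)$, and give all new tokens the mark $0$. The marks form an exclusion process with $\lambda_+=0$ and the same $\lambda_\Sigma$. By Chebyshev's inequality its initial laws are associated with $F$. By Theorem \ref{thm:hydro} and Lemma \ref{lem:pde},
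\[
\frac1{|V_N|}\sum_\ell\xi_\ell\,G(X^\ell_t)\longrightarrow\langle\T_tF,G\rangle\quad\text{in }L^1 .
\]
Taking the conditional expectation given the clocks proves \eqref{eq:overlap}.

\emph{Second marking: the Gaussian law.} Give every token a mark of mean $\rho$, which produces the equilibrium process. For $t_1,\dots,t_k\in[0,T]$ and $F_1,\dots,F_k\in C(K)$,
\[
Z_N:=\sum_{j=1}^k\Y^N_{t_j}(F_j)=\sum_\ell w_\ell\,(\xi_\ell-\rho),\qquad w_\ell=|V_N|^{-1/2}\sum_{j=1}^kF_j(X^\ell_{t_j}).
\]
The weights depend only on the clocks. At most $k|V_N|$ of them are nonzero, and each is $O(|V_N|^{-1/2})$. By Taylor's formula, $|\E e^{iw(\xi_\ell-\rho)}-e^{-\chi w^2/2}|\leq C|w|^3$ for real $w$. Independence of the marks therefore gives
\[
\Big|\E\big[e^{iZ_N}\,\big|\,\text{clocks}\big]-\exp\Big(-\frac\chi2\sum_\ell w_\ell^2\Big)\Big|\leq C\sum_\ell|w_\ell|^3=O(|V_N|^{-1/2}).
\]
Expanding the square and using \eqref{eq:overlap}, we find $\sum_\ell w_\ell^2\to\sigma^2:=\sum_{j,j'}\langle\T_{|t_j-t_{j'}|}F_j,F_{j'}\rangle$ in $L^1$. Hence $\E e^{iZ_N}\to e^{-\chi\sigma^2/2}$. As each $F_j$ may be multiplied by any scalar, the proposition follows.
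\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:moment}
There is a universal constant $C$ such that for all $N$, all $F\in C(K)$ and all $\delta>0$,
\[
\E\Big[\sup_{t\leq\delta}|\Y^N_t(F)-\Y^N_0(F)|^4\Big]\leq C\Big(\delta\,Q_N(F)+\frac{\|F\|_\infty^2}{|V_N|}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $M=|V_N|^{1/2}M^N(F)$. By \eqref{eq:qv}, $\langle M\rangle_\delta\leq A:=\delta Q_N(F)$, and the jumps of $M$ are bounded by $\theta:=2\|F\|_\infty|V_N|^{-1/2}$. The martingale $[M]-\langle M\rangle$ has finite variation, and its jumps are the squares of those of $M$, so
\[
\E\big[([M]_\delta-\langle M\rangle_\delta)^2\big]=\E\sum_{t\leq\delta}(M_t-M_{t-})^4\leq\theta^2A .
\]
The Burkholder--Davis--Gundy inequality $\E\sup_{t\leq\delta}M_t^4\leq C\,\E\big[[M]_\delta^2\big]$ now gives $\E\sup_{t\leq\delta}M_t^4\leq C(A+\theta^2)^2$.

Define $\widehat M$ in the same way as $M$, but from the right-continuous version of $(\eta^N_{\delta-t})_{t\leq\delta}$. By reversibility it has the same law as $M$. The time integrals in $M_t$ and in $\widehat M_\delta-\widehat M_{\delta-t}$ coincide. Therefore, for each $t\leq\delta$, almost surely,
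\[
2\big(\Y^N_t(F)-\Y^N_0(F)\big)=M_t-\big(\widehat M_\delta-\widehat M_{\delta-t}\big).
\]
Take the supremum over a countable dense subset of $[0,\delta]$ containing $\delta$, and apply the fourth moment bound to $M$ and $\widehat M$.
\end{proof}

We use the following standard criterion \cite[Chapter 3, \S7 and \S10]{EK86}. Let $Y^N$ be c\`adl\`ag processes in a separable Hilbert space. Suppose that $\{Y^N_t\}_N$ is tight for each $t$, and that for each $\epsilon>0$,
\[
\lim_{\delta\downarrow0}\,\limsup_{N\to\infty}\,\mathbb P\Big(\sup_{s,t\leq T,\ |t-s|\leq\delta}\|Y^N_t-Y^N_s\|>\epsilon\Big)=0.
\]
Then $\{Y^N\}_N$ is tight in the Skorokhod space, and its limit points have continuous paths.

\begin{proposition}\label{prop:tight}
The sequence $\{\Y^N\}_N$ is tight in $D([0,T],H_{-2})$, and its limit points have continuous paths.
\end{proposition}

\begin{proof}
By \eqref{eq:scale}, the point evaluations are uniformly bounded functionals on $H_1$. Computing their norms, and then integrating against $m$, we get
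\begin{equation}\label{eq:trace}
\sup_{x\in K}\sum_n\frac{\varphi_n(x)^2}{1+\kappa_n}\leq C,\qquad\qquad\sum_n\frac1{1+\kappa_n}\leq C .
\end{equation}
Hence $\E\|\Y^N_t\|_{H_{-1}}^2=\chi\sum_n(1+\kappa_n)^{-1}\int_K\varphi_n^2\,dm_N\leq C$. Bounded subsets of $H_{-1}$ are relatively compact in $H_{-2}$, because $\kappa_n\to\infty$. So $\{\Y^N_t\}_N$ is tight in $H_{-2}$ for each $t$.

Next, $\|\varphi_n\|_\infty^2\leq C(1+\kappa_n)$ by \eqref{eq:scale}. Also $Q_N(\varphi_n)\leq C(1+\kappa_n)$, since $\mathcal E_N(\varphi_n)\leq\kappa_n$ and either $\beta_N\leq1$ or $\varphi_n|_{V_0}=0$. By Minkowski's inequality, Lemma \ref{lem:moment} and \eqref{eq:trace},
\[
\Big(\E\sup_{t\leq\delta}\|\Y^N_t-\Y^N_0\|_{H_{-2}}^4\Big)^{1/2}
\leq\sum_n\frac{C(1+\kappa_n)(\delta+|V_N|^{-1})}{(1+\kappa_n)^2}\leq C(\delta+|V_N|^{-1}).
\]
Cover $[0,T]$ by consecutive intervals of length $\delta$. By stationarity and Markov's inequality,
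\[
\mathbb P\Big(\sup_{s,t\leq T,\ |t-s|\leq\delta}\|\Y^N_t-\Y^N_s\|_{H_{-2}}>3\epsilon\Big)\leq\frac{C}{\epsilon^4}\Big(\frac T\delta+1\Big)(\delta+|V_N|^{-1})^2 .
\]
This tends to $0$ as $N\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\subsection{Identification and uniqueness of the limit}

\begin{proof}[Proof of Theorem \ref{thm:OU}]
By Propositions \ref{prop:fdd} and \ref{prop:tight}, $\Y^N$ converges in law in $D([0,T],H_{-2})$ to a continuous, stationary, centered Gaussian process $\Y$ with covariance \eqref{eq:cov}. We check Definition \ref{def:OU}. Let $F,G\in\mathcal S_b$ and $u\leq s<t$.

\emph{Condition (OU2).} The law of $\Y_0$ is read off from \eqref{eq:cov}. By the semigroup property, $\Y_t(F)-\Y_s(\T_{t-s}F)$ is uncorrelated with every $\Y_u(G)$, and hence independent of $\mathscr F_s$. Its variance is
\[
\chi\big(\|F\|_2^2-\|\T_{t-s}F\|_2^2\big)=\frac43\chi\int_0^{t-s}\mathscr E_b(\T_\tau F)\,d\tau .
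\]

\emph{Condition (OU1).} The covariance of $\M_t(F)-\M_s(F)$ with $\Y_u(G)$ is
\[
\chi\Big\langle\T_{t-u}F-\T_{s-u}F-\int_s^t\T_{\tau-u}\big(\tfrac23\Delta F\big)\,d\tau,\ G\Big\rangle=0 .
\]
So this centered Gaussian increment is independent of $\mathscr F_s$. By stationarity, $v(t)=\E[\M_t(F)^2]$ is additive in $t$. As $t\downarrow0$, the integral in $\M_t(F)$ is $O(t)$ in $L^2(\mathbb P)$, while
\[
\E\big[(\Y_t(F)-\Y_0(F))^2\big]=2\chi\langle F-\T_tF,F\rangle=\tfrac43\chi t\,\mathscr E_b(F)+o(t).
\]
Thus $v(t)=\lim_{k\to\infty}k\,v(t/k)=\frac43\chi t\,\mathscr E_b(F)$. So $\M(F)$ is an $(\mathscr F_t)$-Brownian motion with this variance, and (OU1) follows.

\emph{Uniqueness.} Let $\Y$ now be any solution. By (OU1), polarization and L\'evy's theorem, the $\M(\varphi_n)$ are independent Brownian motions with variances $\frac43\chi\kappa_nt$, independent of $\mathscr F_0$. The scalar equations
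\[
\Y_t(\varphi_n)=\Y_0(\varphi_n)-\tfrac23\kappa_n\int_0^t\Y_s(\varphi_n)\,ds+\M_t(\varphi_n)
\]
and the law of $\Y_0$ then determine the joint law of the processes $\Y(\varphi_n)$. This determines the law of $\Y$, since eigenfunction expansions converge in $\mathcal S_b$.
\end{proof}

\section{Generalization to stationary states}\label{sec:gen}

The error in Lemma \ref{lem:corrector} is uniform over configurations, so the argument also applies to initial laws about which nothing is known in advance. For $b=1$, the following statement was announced in \cite{CG21} as a consequence of correlation estimates.

\begin{corollary}[Hydrostatic limit]
Let $b\leq5/3$, let the rates be as in \S\ref{sec:model}, and let $\mu_N$ be invariant for $L_N$. Then $\{\mu_N\}_N$ is associated with the harmonic function $h$ of Lemma \ref{lem:pde}.
\end{corollary}

\begin{proof}
Let $F=\varphi_n$. Since $b\leq5/3$, (K1) gives $\kappa_n>0$. As in \eqref{eq:green}, $\langle h,\Delta F\rangle=J(F)$, so \eqref{eq:D} holds for $D_t(F)=\pi^N_t(F)-\langle h,F\rangle$. Gronwall's inequality, applied to $D_t(F)-e^{-\frac23\kappa_nt}D_0(F)$, yields
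\[
\E_{\mu_N}|D_T(F)|\leq e^{-\frac23\kappa_nT}\,\E_{\mu_N}|D_0(F)|+o(1).
\]
The two expectations are equal by stationarity, so they tend to $0$. The approximation at the end of \S\ref{sec:hydro} extends this to all $F\in C(K)$.
\end{proof}

The method depends on the drift \eqref{eq:drift} being affine in $\eta$. It does not replace the block estimates needed for nonlinear models such as that of \cite{vMT26}.

\appendix
\section{The Gauss--Green formula}\label{app}

For completeness we recall the textbook proof of (K3), from \cite[Chapter 2]{Str06}. For $x\in V_N\setminus V_0$, let $\psi_x\in\mathcal F_0$ equal $1$ at $x$, vanish on the rest of $V_N$, and be harmonic in each $N$-cell. It is nonnegative and supported on the two $N$-cells containing $x$. The three harmonic functions attached to the corners of a cell add up to $1$, so by symmetry $\int_K\psi_x\,dm=\frac23\,3^{-N}$.

Harmonic extension minimizes and preserves the energy, so $\mathcal E(F,\psi_x)=\mathcal E_N(F,\psi_x)$. For $F\in\dom\Delta$, this identity reads
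\[
\tfrac32\Delta_NF(x)=\frac{\langle\Delta F,\psi_x\rangle}{\int_K\psi_x\,dm}.
\]
Uniform continuity of $\Delta F$ gives the first assertion of (K3). Now let $N\to\infty$ in \eqref{eq:sbp}, with $f=F$ and $v\in\mathcal F$. We obtain
\[
\sum_av(a)\,\partial^\perp_NF(a)\longrightarrow\mathcal E(F,v)+\langle\Delta F,v\rangle.
\]
By (K2), $v|_{V_0}$ is arbitrary, so each $\partial_N^\perp F(a)$ converges and \eqref{eq:GG} holds.

\end{document}
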